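\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,mathrsfs}
\usepackage{fullpage}

\newcommand{\mm}{\mathfrak m}
\newcommand{\Lscr}{\mathscr{L}}
\newcommand{\Vc}{\mathcal{V}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{defn}[thm]{\bf Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Products of ideals]{Products of ideals of linear forms in complete intersections of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02, 13C40, 16S37}
\keywords{Linear resolution; regularity; universally Koszul algebra; product of ideals.}

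\begin{document}

\begin{abstract}
Conca, De Negri and Rossi asked whether products of ideals of linear forms in a universally Koszul algebra have linear resolutions. Conca, Nguyen and Vu proved this for quadric hypersurfaces. We show that the answer is negative over every field. We also show that for two quadrics the resolutions of such products can be arbitrarily complicated. Over an infinite field, the resolution of the kernel of any matrix of linear forms in $n$ variables occurs inside the resolution of such a product, in a complete intersection of two quadrics that depends only on $n$. Consequently the regularity of a product of $d$ ideals of linear forms can grow like a power of $d$ whose exponent is exponential in $n$. The main tool is a module attached to a labelled graph.
\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a field and $R=S/Q$ a standard graded $k$-algebra, where $S$ is the symmetric algebra of $R_1$. We write $\reg_R M$ for the Castelnuovo--Mumford regularity of a finitely generated graded $R$-module $M$, and $\Lscr(R)$ for the set of ideals of $R$ generated by linear forms. Following Conca \cite{Con1}, $R$ is called {\it universally Koszul} if all members of $\Lscr(R)$ have linear resolutions over $R$. Following Conca, Nguyen and Vu \cite{CNV}, it is called {\it universally$^*$ Koszul} if the same is true of all products of members of $\Lscr(R)$. The second property is known in two basic cases.

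\begin{thm}[Conca--Herzog \cite{CH}, Conca--Nguyen--Vu \cite{CNV}]
\label{thm_known}
Polynomial rings and quadric hypersurfaces are universally$^*$ Koszul.
\end{thm}

In a polynomial ring the resolutions themselves have been described by Conca and Tsakiris \cite{CT}. The work in \cite{CNV} was motivated by the following problem; see \cite[Section 5, Question 9]{CDR} and \cite[Question 1.3]{CNV}.

\begin{quest}[Conca--De Negri--Rossi]
\label{quest_main}
Is every universally Koszul algebra universally$^*$ Koszul?
\end{quest}

Our first result answers this question.

\begin{thm}
\label{thm_answer}
Question \ref{quest_main} has a negative answer over every field. More precisely:
\begin{enumerate}[\quad \rm (i)]
\item The algebra $k[a,b,x,y]/(a^2,b^2)$ is universally Koszul, and its ideal $(x,y)(x+a,y+b)$ has a minimal first syzygy of degree $4$.
\item Over every subfield of $\mathbb R$ there are counterexamples which are normal domains with smooth $\operatorname{Proj}$.
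\item If $\operatorname{char}k=2$, then for each $m\ge1$ there is a universally Koszul algebra in which a product of $2m$ ideals of linear forms has regularity at least $3m$.
\end{enumerate}
\end{thm}

In fact, over an infinite field, Theorem \ref{thm_known} accounts for all the universally$^*$ Koszul complete intersections of quadrics of dimension at least $2$; see Theorem \ref{thm_ci}.

One might still expect Theorem \ref{thm_known} to hold up to an error in a fixed Koszul algebra: a product of $d$ ideals of linear forms would have regularity at most $d$ plus a constant, or at worst linear in $d$. Our main result shows that this fails already for two quadrics. Set
\[
R(n)=\frac{k[x_0,x_1,x_2,\ z_0,\dots,z_n,\ e_0,\dots,e_n]}{(x_0x_2-x_1^2,\ \ z_0e_0+\dots+z_ne_n)},
\qquad P=k[z_0,\dots,z_n].
\]
The algebra $R(n)$ is a tensor product of two quadric hypersurfaces, and in particular it is Koszul. If $A$ is an $a\times b$ matrix of linear forms in $z_1,\dots,z_n$, its {\it size} $|A|$ is $a+b$ plus the total number of terms in its entries. We denote by $\Ker A$ the kernel of $A:P(-1)^b\to P^a$.

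\begin{thm}
\label{thm_universal}
Let $k$ be infinite and $n\ge3$. Let $A$ be any matrix of linear forms in $z_1,\dots,z_n$ and let $d\ge(n+3)|A|$. Then there are ideals $I_1,\dots,I_d$ of $R(n)$, each generated by a regular sequence of two linear forms, whose product has graded Betti numbers
\[
\beta^{R(n)}_{i+1,\,d+j}(I_1\cdots I_d)\ \ge\ \beta^P_{i,j}(\Ker A)\qquad\text{for all $i\ge0$ and all $j$}.
\]
\end{thm}

The ring does not depend on $A$, and the number of factors is linear in the size of $A$. Applying the theorem to matrices built from the Mayr--Meyer ideals gives the following.

\begin{cor}
\label{cor_growth}
Let $k$ be infinite, $r\ge1$, and let $R=R(10r+12)$, a complete intersection of two quadrics in $N=20r+29$ variables. Let $\rho(d)$ be the largest value of $\reg_R(I_1\cdots I_d)$ with $I_1,\dots,I_d\in\Lscr(R)$. There is a constant $\gamma>0$ such that
\[
\gamma\, d^{\,2^{r-1}}\le\rho(d)\le(2d)^{2^{N-2}}\qquad\text{for all $d\gg0$}.
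\]
\end{cor}

The right-hand side is the general bound for ideals generated in degree at most $d$. So one quadric gives $\rho(d)=d$, whereas for two quadrics the general doubly exponential bound has the correct shape. The construction also works in polynomial rings, for products of ideals generated by two quadrics (Corollary \ref{cor_poly}). The closest earlier result we know is due to Chardin, Minh and Trung \cite{CMT}, who found two complete intersections $I,J$ with $\reg IJ>\reg I+\reg J$.

Here is the idea behind Theorem \ref{thm_universal}. A line meets a conic in two points, so a family of lines can trace out any graph with vertices on the conic. By partial fractions, the reciprocals of the equations of the lines satisfy the same linear relations as the edges of the graph. The second quadric lets us label the edges by vectors, and labelled graphs turn out to encode arbitrary systems of linear equations. The encoding, given in Section \ref{sect_graphs}, uses splines on graphs (cf.\ \cite{GTV}) and is in the spirit of von Staudt's constructions. The idea of planting a prescribed module in an ideal to force large regularity appears in Ullery's work \cite{U}.

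\section{Betti numbers}
\label{sect_pre}

We write $\beta^R_{i,j}(M)=\dim_k\Tor^R_i(k,M)_j$, so that $\reg_RM=\sup\{j-i:\beta^R_{i,j}(M)\ne0\}$. Over a polynomial ring we drop the subscript from $\reg$. We use three results from the literature.

\begin{thm}
\label{thm_cited}
The following hold over any field.
\begin{enumerate}[\quad \rm (i)]
\item \textup{(Avramov--Eisenbud \cite{AE})} If $R=S/Q$ is Koszul, then $\reg_RM\le\reg_SM$ for every finitely generated graded $R$-module $M$.
\item \textup{(Caviglia--Sbarra \cite{CS})} An ideal in $N\ge2$ variables generated by forms of degree at most $d$ has regularity at most $(2d)^{2^{N-2}}$.
\item \textup{(Bayer--Stillman \cite[Theorem 2.6]{BS}, based on Mayr--Meyer \cite{MM})} For $r\ge1$ and $D\ge3$ there is a homogeneous ideal in $10r+11$ variables with a minimal first syzygy of degree at least $D^{2^{r-1}}$. It is generated by monomials and binomials of degree at most $D+2$, whose number depends only on $r$.
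\end{enumerate}
\end{thm}

Our lower bounds come from a standard observation. Suppose that $R$ carries a second $\mathbb N$-grading, called {\it weight}, compatible with the standard one. We write $M_{[w]}$ for the component of weight $w$ of a bigraded module $M$.

\begin{lem}
\label{lem_weight}
Set $P=R_{[0]}$. Let $M$ be a finitely generated bigraded $R$-module with $M_{[w]}=0$ for $w<\omega$, and let $L$ be a graded direct summand of the $P$-module $M_{[\omega]}$. Then $\beta^R_{i,j}(M)\ge\beta^P_{i,j}(L)$ for all $i,j$.
\end{lem}

\begin{proof}
Let $F$ be the minimal bigraded free resolution of $M$. By induction on $i$, the basis elements of $F_i$ have weight at least $\omega$. Hence $(F_i)_{[\omega]}$ is the free $P$-module on the basis elements of weight $\omega$, and $F_{[\omega]}$ is a minimal free resolution of $M_{[\omega]}$ over $P$. Thus $\beta^R_{i,j}(M)\ge\beta^P_{i,j}(M_{[\omega]})\ge\beta^P_{i,j}(L)$.
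\end{proof}

\section{Universally Koszul complete intersections}
\label{sect_uk}

By \cite[Section 1]{Con1}, $R$ is universally Koszul if and only if $J:x\in\Lscr(R)$ whenever $J\in\Lscr(R)$ and $x\in R_1\setminus J$. This gives a convenient sufficient condition.

\begin{lem}
\label{lem_uk}
Suppose that for every $J\in\Lscr(S)$ the image of $Q$ in $S/J$ is generated by a \textup{(}possibly empty\textup{)} regular sequence of quadrics. Then $R=S/Q$ is universally Koszul.
\end{lem}

\begin{proof}
The hypothesis passes to the quotients of $R$ by ideals of linear forms. So it is enough to prove that $0:x\in\Lscr(R)$ for a non-zero $x\in R_1$. Let $c$ be the height of $Q$, so that $\dim_kQ_2=c$. The image $\overline Q$ of $Q$ in $S/(x)$ has height $c$ or $c-1$.

In the first case $\dim R/(x)=\dim R-1$. As $R$ is Cohen--Macaulay, $0:x=0$.

In the second case $\dim_k\overline Q_2=c-1$. Therefore $Q=(f_1,\dots,f_{c-1},xh)$, where $h$ is a linear form and $x,f_1,\dots,f_{c-1}$ is a regular sequence. If $xg\in Q$, then $x(g-bh)\in(f_1,\dots,f_{c-1})$ for some $b\in S$. Since $x$ is regular modulo $(f_1,\dots,f_{c-1})$, we get $g\in(f_1,\dots,f_{c-1},h)$. Hence $0:x=hR$.
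\end{proof}

\begin{ex}
\label{ex_uk}
The lemma applies in the following cases, with any number of variables in $S$.
\begin{enumerate}[\quad \rm (a)]
\item $Q=(a^2,b^2)$, where $a,b$ are variables. If the images of $a,b$ in $S/J$ are independent, their squares form a regular sequence. Otherwise the image of $Q$ is principal. That this algebra is universally Koszul is also part of Conca's classification \cite{Con2}.
\item $Q=(a_1^2,\dots,a_c^2)$, where the $a_i$ are variables and $\operatorname{char}k=2$. The image of $Q$ is generated by the squares of a basis of the span of the images of the $a_i$.
\item $Q=(q,q')$, where $q,q'$ are quadrics with no non-trivial common zero over $k$. If their images are independent and do not form a regular sequence, then $S/J$ has at least two variables and the images share a linear factor. That factor has a non-trivial zero over $k$, which is impossible.
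\end{enumerate}
\end{ex}

Universal Koszulness controls colon ideals by one linear form. The next lemma shows that products also detect colon ideals by two linear forms.

\begin{lem}
\label{lem_colon}
Let $x,y\in R_1$ be a regular sequence, $I=(x,y)$, and $J\in\Lscr(R)$. Then $\beta^R_{1,j+2}(IJ)\ge\beta^R_{0,j}(J:I)$ for all $j\ge1$.
\end{lem}

\begin{proof}
The syzygy module of $x,y$ is freely generated by $(y,-x)$. Both entries of $g\cdot(y,-x)$ lie in $J$ exactly when $g\in J:I$. So there is an exact sequence
\[
0\to(J:I)(-2)\to J(-1)\oplus J(-1)\xrightarrow{\ (x,\,y)\ }IJ\to0.
\]
The middle term is generated in degree $2$. Hence the connecting map $\Tor^R_1(k,IJ)_{j+2}\to\Tor^R_0(k,J:I)_j$ is surjective for $j\ge1$.
\end{proof}

\begin{thm}
\label{thm_ci}
Let $k$ be infinite and let $R$ be a complete intersection of $c$ quadrics with $\dim R\ge2$. Then $R$ is universally$^*$ Koszul if and only if $c\le1$. If $c\ge2$, some product of two ideals of linear forms has a minimal first syzygy of degree at least $4$.
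\end{thm}

\begin{proof}
By Theorem \ref{thm_known} we may assume $c\ge2$. Let $J$ be generated by a linear system of parameters. Then $B=R/J$ is an Artinian complete intersection of $c$ quadrics in $c$ variables, so it is Gorenstein with socle in degree $c$. Two general linear forms $x,y$ are a regular sequence on $R$ and are independent in $B_1$. Set $I=(x,y)$.

The algebra $B/IB$ is Artinian and is defined by quadrics in $c-2$ variables. Its defining ideal contains a regular sequence of $c-2$ quadrics, so $(B/IB)_{c-1}=0$. Thus an element of $B_1$ annihilated by $I$ is annihilated by $B_{c-1}$, and it is zero by Gorenstein duality. It follows that $(J:I)/J=0:_BI$ vanishes in degrees at most $1$. It is non-zero because it contains the socle of $B$. So $J:I$ has a minimal generator of degree at least $2$, and Lemma \ref{lem_colon} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_answer}]
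(i) The algebra $R=k[a,b,x,y]/(a^2,b^2)$ is universally Koszul by Example \ref{ex_uk}(a). Let $I=(x,y)$ and $J=(x+a,y+b)$. Then $R/J\cong k[a,b]/(a^2,b^2)$, and $I$ maps onto the maximal ideal. Hence $J:I=J+(ab)$ has a minimal generator of degree $2$, and $\beta^R_{1,4}(IJ)\ne0$ by Lemma \ref{lem_colon}. Explicitly, the syzygy is
\[
ab\cdot x(y+b)-ab\cdot y(x+a)=0.
\]

(ii) For $N\ge4$ take $k[x_1,\dots,x_N]/(\sum_ix_i^2,\ \sum_ii\,x_i^2)$. By the Jacobian criterion this is the coordinate ring of a smooth complete intersection of positive dimension, so it is a normal domain. It is universally Koszul by Example \ref{ex_uk}(c), and it is not universally$^*$ Koszul by Theorem \ref{thm_ci}.

(iii) With $R,I,J$ as in (i), the algebra $R^{\otimes m}$ is universally Koszul by Example \ref{ex_uk}(b). Its ideal $(IJ)^{\otimes m}$ is a product of $2m$ ideals of linear forms. By the K\"unneth formula this ideal has $\beta_{m,4m}\ne0$.
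\end{proof}

\section{Labelled graphs}
\label{sect_graphs}

Fix $n\ge1$ and $P=k[z_0,\dots,z_n]$. Let $E$ be the $k$-vector space with basis $e_0,\dots,e_n$, placed in degree $0$. We identify $P_1$ with the dual of $E$ by $\langle z_i,e_j\rangle=\delta_{ij}$. Unadorned tensor products are taken over $k$. Set
\[
\zeta=\sum_{i=0}^ne_i\otimes z_i,\qquad H=(E\otimes P)/P\zeta .
\]

\begin{defn}
A {\it labelled graph} $G$ consists of a finite set of vertices $\Vc$ and a list of $d\ge1$ edges. The $j$-th edge has two distinct ends $\mu_j,\nu_j\in\Vc$ and a non-zero label $\ell_j\in E$. Multiple edges are allowed. Let $(\delta_v)$ be the standard basis of $k^\Vc$. We define:
\begin{enumerate}[\quad \rm (i)]
\item $W(G)\subseteq k^\Vc\otimes E$, the span of the elements $(\delta_{\mu_j}-\delta_{\nu_j})\otimes\ell_j$;
\item $L(G)\subseteq k^\Vc\otimes H$, the $P$-submodule generated by the image of $W(G)$;
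\item a {\it spline} on $G$, a family $(\lambda_v)_{v\in\Vc}$ in $P_1$ with $\langle\lambda_{\mu_j}-\lambda_{\nu_j},\ell_j\rangle=0$ for all $j$;
\item $K(G)=\{(f_v)\in P(-1)^\Vc:\ \sum_v\lambda_vf_v=0\text{ for every spline }(\lambda_v)\}$.
\end{enumerate}
\end{defn}

Repeating an edge changes none of these objects.

\begin{lem}
\label{lem_syz}
The first syzygy module of $L(G)$ is isomorphic to $K(G)$. In particular $\beta^P_{i+1,j}(L(G))=\beta^P_{i,j}(K(G))$ for $i\ge0$.
\end{lem}

\begin{proof}
The module $k^\Vc\otimes H$ is the cokernel of the injective map
\[
\theta:P(-1)^\Vc\to k^\Vc\otimes E\otimes P,\qquad f\mapsto\sum_v\delta_v\otimes f_v\zeta.
\]
So the kernel of the surjection $W(G)\otimes P\to L(G)$ is isomorphic to $\theta^{-1}(W(G)\otimes P)$. This kernel vanishes in degree $0$, so the surjection is minimal.

The splines are exactly the linear functionals on $k^\Vc\otimes E$ that vanish on $W(G)$. Thus $\theta(f)\in W(G)\otimes P$ if and only if $(\lambda\otimes\mathrm{id}_P)(\theta(f))=0$ for every spline $\lambda$. Finally,
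\[
(\lambda\otimes\mathrm{id}_P)(\theta(f))=\sum_vf_v\sum_i\langle\lambda_v,e_i\rangle z_i=\sum_v\lambda_vf_v.\qedhere
\]
\end{proof}

The main point of this section is that $K(G)$ can be prescribed, using few edges.

\begin{prop}
\label{prop_encode}
Let $n\ge3$ and let $A$ be a matrix of linear forms in $z_1,\dots,z_n$. There is a labelled graph $G$ with at most $(n+3)|A|$ edges such that $K(G)\cong\Ker A$ as graded $P$-modules.
\end{prop}

\begin{proof}
Let $A$ have $a$ rows and $b$ columns, and write $A_{pq}=\sum_{i=1}^na_{pqi}z_i$. Let $\Theta$ be the set of triples $\tau=(p,q,i)$ with $a_\tau\ne0$, so that $|A|=a+b+|\Theta|$. The vertices of $G$ are:
\begin{itemize}
\item a {\it ground} $o$ and {\it outputs} $t_1,\dots,t_b$;
\item {\it registers} $c_1,\dots,c_a$ and $s_\tau$ for $\tau\in\Theta$;
\item {\it adders} $g_\tau$ for $\tau\in\Theta$.
\end{itemize}
For fixed $q$ and $i$, order the triples $(p,q,i)\in\Theta$ by $p$. Let $s_\tau^-$ be the register of the triple preceding $\tau$, or $o$ if $\tau$ comes first. Let $s(q,i)$ be the register of the last triple, or $o$ if there are no such triples. The edges are the following.
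\begin{enumerate}[\quad \rm (E1)]
\item Each register is joined to $o$ by $n-1$ edges, labelled $e_2-e_1,\dots,e_n-e_1$.
\item For $\tau=(p,q,i)\in\Theta$, the adder $g_\tau$ is joined to $c_p$, $s_\tau^-$, $s_\tau$ and $o$ by edges labelled $e_1$, $e_2$, $e_3$ and $a_\tau e_1+e_2-e_3$, respectively.
\item The output $t_q$ is joined to $o$ with label $e_0$, and to $s(q,i)$ with label $e_i$ for $i=1,\dots,n$.
\end{enumerate}
There are $(n-1)(a+|\Theta|)+4|\Theta|+(n+1)b\le(n+3)|A|$ edges.

Constant families are splines, so every spline is the sum of a constant one and a spline with $\lambda_o=0$. Consider a family $\lambda$ with $\lambda_o=0$. The conditions (E1) say that at each register $v$ the coefficients of $z_1,\dots,z_n$ in $\lambda_v$ have a common value, say $\kappa(v)$. Put $\kappa(o)=0$. The first three conditions in (E2) say that the coefficients of $z_1,z_2,z_3$ in $\lambda_{g_\tau}$ are $\kappa(c_p),\kappa(s_\tau^-),\kappa(s_\tau)$. The fourth then reads
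\[
\kappa(s_\tau)=\kappa(s_\tau^-)+a_\tau\kappa(c_p).
\]
Hence $\kappa(s(q,i))=\sum_pa_{pqi}\kappa(c_p)$, and the conditions (E3) say that
\[
\lambda_{t_q}=\sum_{p=1}^a\kappa(c_p)A_{pq}\qquad(q=1,\dots,b).
\]
These formulas also show that any choice of the scalars $\kappa(c_p)$ extends to a spline. Therefore, as $\lambda$ runs over the splines with $\lambda_o=0$, the vector $(\lambda_{t_1},\dots,\lambda_{t_b})$ runs over the $k$-span of the rows of $A$.

Next let $v$ be a register or an adder. No label of an edge at $v$ involves $e_0$. So the family with value $z_0$ at $v$ and $0$ elsewhere is a spline.

It follows that $f\in K(G)$ if and only if the following three conditions hold:
\begin{itemize}
\item $f_v=0$ for every register and every adder $v$;
\item $\sum_{v\in\Vc}f_v=0$;
\item $(f_{t_1},\dots,f_{t_b})\in\Ker A$.
\end{itemize}
The second condition only determines $f_o$. Hence $f\mapsto(f_{t_1},\dots,f_{t_b})$ is the required isomorphism.
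\end{proof}

We also need small linear matrices with complicated kernels. They are obtained by linearizing the ideals of Theorem \ref{thm_cited}(iii).

\begin{lem}
\label{lem_linearize}
Let $r\ge1$ and $n=10r+12$. There is an integer $c_r\ge1$ with the following property. For every $D\ge3$ there is a matrix $A$ of linear forms in $z_1,\dots,z_n$ such that $|A|\le c_rD$ and $\Ker A$ has a minimal generator of degree at least $D^{2^{r-1}}-D-1$.
\end{lem}

\begin{proof}
Let $g_1,\dots,g_m\in P'=k[z_1,\dots,z_{n-1}]$ be the generators given by Theorem \ref{thm_cited}(iii). Together they have at most $\sigma$ terms, where $\sigma$ depends only on $r$. Introduce an unknown $f_j$ for each $g_j$. For each term $u=\gamma_uz_{i_1}\cdots z_{i_q}$ of $g_j$, where $q=q(u)\le D+2$, introduce further unknowns $f_{u,1},\dots,f_{u,q}$, and set $f_{u,0}=f_j$. Terms of different $g_j$ are regarded as distinct. Let $A$ be the matrix of the system
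\[
z_nf_{u,p}-z_{i_p}f_{u,p-1}=0\quad(\text{all }u,\ 1\le p\le q(u)),\qquad\quad\sum_u\gamma_uz_nf_{u,q(u)}=0.
\]
It has at most $\sigma(D+2)+1$ rows, $\sigma(D+3)$ columns and $\sigma(2D+5)$ terms. So $|A|\le8\sigma D$.

The variable $z_0$ does not occur in $A$, so we may compute the kernel over $P'[z_n]$. Let $A'$ be obtained from $A$ by setting $z_n=1$. The first group of equations now expresses each $f_{u,p}$ as a monomial times the corresponding $f_j$, and the last equation becomes $\sum_jf_jg_j=0$. Thus projection to $(f_1,\dots,f_m)$ identifies the kernel of $A'$ with the module $Z$ of syzygies of $g_1,\dots,g_m$. Moreover, setting $z_n=1$ maps the kernel of $A$ onto the kernel of $A'$. Indeed, a vector in the latter lifts by homogenizing all of its entries to a common degree.

Suppose that $\Ker A$ is generated in degrees at most $M+1$, that is, by vectors with entries of degree at most $M$. Then $Z$ is also generated by vectors with entries of degree at most $M$. Taking homogeneous components, $Z$ is generated by homogeneous syzygies of degree at most $M+D+2$. Hence $M+D+2\ge D^{2^{r-1}}$.
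\end{proof}

\section{Intersections of two quadrics}
\label{sect_two}

In this section $k$ is infinite. We identify $k[x_0,x_1,x_2]/(x_0x_2-x_1^2)$ with the subring $C=k[s^2,st,t^2]$ of $k[s,t]$, graded so that $C_1$ is spanned by $s^2,st,t^2$. Then
\[
R(n)=C\otimes B,\qquad B=k[z_0,\dots,z_n,e_0,\dots,e_n]/(z_0e_0+\dots+z_ne_n).
\]
We view $E$ inside $B_1$. The part of $B$ of degree $0$ in the $e_i$ is $P$, and the part of degree $1$ in the $e_i$ is $H(-1)$.

Let $G$ be a labelled graph with $d$ edges. Choose distinct scalars $\alpha_v\in k$ for $v\in\Vc$, and set
\[
p_v=s-\alpha_vt,\qquad y_j=p_{\mu_j}p_{\nu_j}\in C_1,\qquad I_j=(y_j,\ell_j)\subseteq R(n).
\]
Since $C$ and $B$ are domains, $y_j,\ell_j$ is a regular sequence of linear forms in $C\otimes B$. Theorem \ref{thm_universal} will follow from the next statement, which holds for all $n\ge1$.

\begin{thm}
\label{thm_graph}
With this notation, $\beta^{R(n)}_{i,\,d+j}(I_1\cdots I_d)\ge\beta^P_{i,j}(L(G))$ for all $i,j$.
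\end{thm}

The first quadric enters through the following lemma. Set $Y=y_1\cdots y_d$.

\begin{lem}
\label{lem_fractions}
Let $U\subseteq C_{d-1}$ be the $k$-span of $Y/y_1,\dots,Y/y_d$. There is an injective $k$-linear map $\iota:U\to k^\Vc$ with
\[
\iota(Y/y_j)=\frac{\delta_{\mu_j}-\delta_{\nu_j}}{\alpha_{\mu_j}-\alpha_{\nu_j}}\qquad(j=1,\dots,d).
\]
\end{lem}

\begin{proof}
The rational functions $1/p_v$ have distinct poles, so they are linearly independent over $k$. Hence $\delta_v\mapsto Y/(tp_v)$ embeds $k^\Vc$ in $k(s,t)$. Since $p_{\nu_j}-p_{\mu_j}=(\alpha_{\mu_j}-\alpha_{\nu_j})t$, we have
\[
\frac Y{y_j}=\frac1{\alpha_{\mu_j}-\alpha_{\nu_j}}\left(\frac Y{tp_{\mu_j}}-\frac Y{tp_{\nu_j}}\right).
\]
So $U$ lies in the image of the embedding, and we take for $\iota$ the restriction of its inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_graph}]
Give the variables $x_i$ bidegree $(1,0)$, the $e_i$ bidegree $(0,1)$, and the $z_i$ bidegree $(0,0)$. Both equations of $R(n)$ are bihomogeneous. Define the weight of a bihomogeneous element to be the sum of the two entries of its bidegree. Then $R(n)_{[0]}=P$.

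The ideal $I=I_1\cdots I_d$ is generated by the products obtained by choosing $y_j$ or $\ell_j$ for each $j$. These products are bihomogeneous of weight $d$. Therefore $I_{[w]}=0$ for $w<d$, and $I_{[d]}$ is their $P$-span. The component of $I_{[d]}$ of bidegree $(d-1,1)$ is the direct summand
\[
L'=\sum_{j=1}^dP\cdot\frac Y{y_j}\otimes\ell_j\ \subseteq\ U\otimes H(-1)\ \subseteq\ C_{d-1}\otimes H(-1).
\]
The map $\iota\otimes\mathrm{id}_H$ is injective and $P$-linear. It sends the displayed generators, which have degree $d$, to non-zero scalar multiples of the generators of $L(G)$. Hence $L'\cong L(G)(-d)$, and Lemma \ref{lem_weight} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_universal}]
Take $G$ as in Proposition \ref{prop_encode}, and repeat one of its edges until there are exactly $d$ edges. By Theorem \ref{thm_graph} and Lemma \ref{lem_syz},
\[
\beta^{R(n)}_{i+1,\,d+j}(I_1\cdots I_d)\ge\beta^P_{i+1,j}(L(G))=\beta^P_{i,j}(K(G))=\beta^P_{i,j}(\Ker A).\qedhere
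\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_growth}]
Let $n=10r+12$ and $D=\lfloor d/((n+3)c_r)\rfloor$. For $d\gg0$ we have $D\ge3$ and $d\ge D+2$. The matrix $A$ of Lemma \ref{lem_linearize} satisfies $(n+3)|A|\le d$. Theorem \ref{thm_universal} gives a product $I$ of $d$ ideals of linear forms with $\beta^R_{1,d+j}(I)\ne0$ for some $j\ge D^{2^{r-1}}-D-1$. Hence
\[
\reg_RI\ge d+j-1\ge D^{2^{r-1}},
\]
which is the lower bound.

For the upper bound write $R=S/Q$, and let $I$ be any product of $d\ge2$ ideals of $\Lscr(R)$. Its preimage $\widetilde I\subseteq S$ is generated in degrees at most $d$, and $\reg Q=3$. Parts (i) and (ii) of Theorem \ref{thm_cited}, together with the sequence $0\to Q\to\widetilde I\to I\to0$, give
\[
\reg_RI\le\reg_SI\le\max\{\reg\widetilde I,\,2\}\le(2d)^{2^{N-2}}.\qedhere
\]
\end{proof}

The two quadrics can be parametrized, which transfers the construction to a polynomial ring.

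\begin{cor}
\label{cor_poly}
Let $r\ge2$ and let $T$ be a polynomial ring in $20r+27$ variables over the infinite field $k$. There is $\gamma>0$ such that for all $d\gg0$ one can find ideals $J_1,\dots,J_d$ of $T$, each generated by a regular sequence of two quadrics, with $\reg(J_1\cdots J_d)\ge\gamma d^{\,2^{r-1}}$. The same bound is reached by products of $d$ ideals having $3$-linear resolutions.
\end{cor}

\begin{proof}
Let $n=10r+12$ and $T=k[s,t,z_0,\dots,z_n,\varepsilon_1,\dots,\varepsilon_n]$. Consider the $P$-linear map $\varphi:E\otimes P\to T$ given by
\[
\varphi(e_0)=\sum_{i=1}^n\varepsilon_iz_i,\qquad\varphi(e_i)=-\varepsilon_iz_0\quad(1\le i\le n).
\]
An element $\sum_ie_i\otimes f_i$ is in its kernel exactly when $f_0z_i=f_iz_0$ for all $i\ge1$. So $\Ker\varphi=P\zeta$, and $\varphi$ embeds $H(-2)$ in $T$.

Let $G$ be the graph used for the lower bound in Corollary \ref{cor_growth}, and set $J_j=(y_j,\varphi(\ell_j))$. The two generators are non-zero quadrics in disjoint sets of variables, so they form a regular sequence. Give $s,t$ bidegree $(1,0)$, the $\varepsilon_i$ bidegree $(0,2)$, and the $z_i$ bidegree $(0,0)$. The ideal $J=J_1\cdots J_d$ is generated in weight $2d$. As in the proof of Theorem \ref{thm_graph}, its component of bidegree $(2d-2,2)$ is
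\[
\sum_jP\cdot(Y/y_j)\varphi(\ell_j)\cong L(G)(-2d).
\]
Lemma \ref{lem_weight} now gives $\reg J\ge D^{2^{r-1}}$, with $D$ as before.

Finally, let $\mm$ be the graded maximal ideal of $T$. Since $\reg J_j=3$, the ideal $\mm J_j=(J_j)_{\ge3}$ has a $3$-linear resolution. The product of these ideals is $J_{\ge3d}$. The module $J/J_{\ge3d}$ has finite length and lives in degrees less than $3d$, so $\reg J\le\max\{\reg J_{\ge3d},\,3d-1\}$. For $d\gg0$ we have $\reg J\ge3d$, and hence $\reg J_{\ge3d}\ge\reg J$.
\end{proof}

\begin{rem}
When the factors are drawn from a fixed finite set of ideals, the regularity of a product is bounded by a linear function of the number of factors \cite{Gh,BC}. So Corollaries \ref{cor_growth} and \ref{cor_poly} are false over finite fields.
\end{rem}

\begin{rem}
The algebras $R(n)$ are not universally Koszul. Modulo $x_1$, $e_0-x_0$ and the $z_i,e_i$ with $i\ge2$, the equations become $x_0x_2$ and $z_0x_0+z_1e_1$. In this quotient $z_1$ is annihilated by $x_2e_1\ne0$ but by no non-zero linear form. We do not know whether $\reg_R(I_1\cdots I_d)-d$ can be unbounded in a single universally Koszul algebra. Nor do we know whether every universally Koszul algebra with $\reg_SR\le1$ is universally$^*$ Koszul; the algebras in Theorem \ref{thm_answer} all have $\reg_SR\ge2$.
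\end{rem}

A bound of the form $d+\text{constant}$ already fails in seven variables, by an example that can be checked by hand.

\begin{ex}
Let $n=1$, so that $H$ is isomorphic up to a shift to the ideal $(z_0,z_1)$, via $e_0\mapsto z_1$ and $e_1\mapsto-z_0$. Let $G$ be a cycle of length $d\ge3$ with pairwise non-proportional labels, and let $h_1,\dots,h_d\in P_1$ be the images of the labels. With indices taken modulo $d$, a relation $\sum_jg_jh_j(\delta_j-\delta_{j+1})=0$ holds exactly when $g_1h_1=\dots=g_dh_d$. So the syzygy module of $L(G)$ has a single generator, given by $g_j=\prod_{l\ne j}h_l$, of degree $d-1$. By Theorem \ref{thm_graph}, in
\[
R(1)=k[x_0,x_1,x_2,z_0,z_1,e_0,e_1]/(x_0x_2-x_1^2,\ z_0e_0+z_1e_1)
\]
the product $I_1\cdots I_d$ has a minimal first syzygy of degree $2d-1$. Its regularity is therefore at least $2d-2$.
\end{ex}

\end{document}
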